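# It Pays to Grade at Random: How Much Public Disclosure Can Achieve in Global Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A regulator who wants to prevent a run can commit to a public test, but creditors have their own information and may coordinate on the worst equilibrium. Cutoff tests can be suboptimal in this problem. We determine what is optimal. In binary-action global games with log-concave private noise of scale $\sigma\to0$, the best public policy gains an explicit constant times $\sqrt\sigma$. This gain is attained by pass/fail tests whose pass probability follows a half-Gaussian curve below the risk-dominant threshold. Cutoff tests gain only $O(\sigma\log(1/\sigma))$. For any bounded noise density with a finite mean, the same tests are asymptotically within a factor $2/\sqrt\pi$ of optimal. In the regime change game with uniform noise, we solve the problem exactly for every $\sigma$.

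## 1 Introduction

Solvent banks fail when their creditors expect one another to withdraw. One remedy is to announce the result of a stress test. A pass tells each creditor that the worst states have been excluded and that everyone else has heard the same news. It need not remove his fear that others hold worse private information than he does. A cautious regulator therefore wants a test after which withdrawing is not even rationalizable. Which test should she use, and how much can it accomplish?

Inostroza and Pavan (2025) formulate this problem and show that, under monotone likelihood ratios, a pass/fail test suffices. They also show by example that the natural candidate, which passes the bank exactly when it is strong enough, need not be optimal for a regulator who cares only about the probability of survival. To our knowledge, neither the optimal test in this case nor the size of its advantage has been determined. This paper determines both as private noise vanishes, and at every noise level in the setting of their example.

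Our framework has a continuum of agents with monotone payoffs who observe the state with noise of scale $\sigma$. The designer may use any public policy. We measure her gain against the usual global-games selection, under which investment succeeds above a threshold $\theta^*$. For log-concave noise, the largest gain is
$$
w(\theta^*)\,p(\theta^*)\sqrt{\frac{\pi\kappa\sigma}{2\Lambda}}\;(1+o(1)).
$$
Here $w$ is the designer's value of success, $p$ is the prior density, $\Lambda$ measures how fast payoffs improve with the state, and $\kappa$ is a covariance between payoffs and noise. The asymptotically optimal test passes a state $\theta<\theta^*$ with probability close to $\exp\{-\Lambda(\theta^*-\theta)^2/(2\kappa\sigma)\}$. The share of the gain that cutoff tests capture tends to zero.

The reason is that a cutoff reassures only those agents whose signals lie within a few multiples of $\sigma$ of it. A pass probability that rises gradually makes a pass mildly good news for every agent. The optimal test makes it rise just fast enough to offset the fear of miscoordination at each signal.

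### 1.1 Related Literature

Our paper belongs to two literatures. The first is on global games (Carlsson and van Damme, 1993; Morris and Shin, 2003). We use its observation that an agent at a signal threshold holds nearly uniform beliefs about the share of attackers. Angeletos, Hellwig and Pavan (2007) show how public news that truncates the state changes these beliefs, and Basak and Zhou (2020) use repeated news of this kind to deter attacks.

The second is on information design under adversarial selection. Goldstein and Huang (2016) study cutoff policies. The closest paper is Inostroza and Pavan (2025), from which we take the problem. For games of regime change, they prove that optimal policies coordinate agents perfectly, and they give conditions under which a pass/fail test, and further conditions under which a cutoff test, is optimal. Their Example 2 has a uniform prior and uniform noise, and exhibits a non-monotone test that beats the best cutoff when $\sigma$ is small. We find the optimum for that example. We also show that, in the limit, cutoffs are suboptimal for every log-concave noise, and by an unbounded factor.

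Li, Song and Zhao (2023) and Morris, Oyama and Takahashi (2024) allow private messages. Kuwahara, Mikami and Yamamoto (2026) show that public messages can replace private ones when the designer observes the agents' types. Our designer observes only the state.

On method, part (ii) of Lemma 1 is a version of Inostroza and Pavan's reduction to pass/fail tests, for which we give a direct proof. Part (i) sums incentives along the order of deletion, an idea behind the critical path theorem of Kajii and Morris (1997) and the sequential obedience condition of Morris, Oyama and Takahashi (2024).

### 1.2 Organization of the Paper

Section 2 sets out the model, and Section 3 gives the main results. Section 4 drops log-concavity. Section 5 treats a fixed noise level, and Section 6 concludes. Proofs are collected in Appendix A.

## 2 The Model

There is a designer (she) and a unit mass of agents (he). The state $\theta\in\mathbb R$ has prior density $p$. Each agent observes $x=\theta+\sigma\varepsilon$. The noise $\varepsilon$ is independent of $\theta$ and across agents, with distribution function $F$ and density $f$. Write $f_\sigma(\cdot)=f(\cdot/\sigma)/\sigma$.

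Each agent invests or attacks. Attacking pays zero. Investing pays $u(\theta,a)$, where $a\in[0,1]$ is the share who attack. Investment *succeeds* if $u(\theta,a)>0$. The designer receives $w(\theta)$ if it succeeds and zero otherwise. Let
$$L(\theta)=\int_0^1u(\theta,a)\,da .$$
We maintain four assumptions.

- **(A1)** The payoff $u$ is bounded, Borel, nondecreasing in $\theta$, and nonincreasing and right-continuous in $a$. There is $\bar\theta$ with $u(\bar\theta,1)>0$.
- **(A2)** There is $\theta^*$ with $L(\theta^*)=0$ and $\Lambda:=L'(\theta^*)>0$. The function $u(\theta^*,\cdot)$ is not almost everywhere zero.
- **(A3)** The density $p$ is bounded, and is positive and Lipschitz on an open interval containing $[\theta^*,\bar\theta]$. The function $w$ is bounded, Borel and nonnegative, and is positive and continuous at $\theta^*$.
- **(A4)** The density $f$ is bounded, and $\mathbb E|\varepsilon|<\infty$.

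The leading example is the *regime change game*,
$$u(\theta,a)=\mathbf 1\{a<\theta\}-c,\qquad c\in(0,1),$$
in which $\theta^*=c$ and $\Lambda=1$.

A *policy* is a Markov kernel from states to a standard Borel space of public messages. The designer commits to it in advance. Agents act after seeing the message and their own signals. A *test* is a policy with two messages, pass and fail.

## 3 Analysis and Main Results

We first derive constraints that every policy must satisfy. We then solve these constraints in the limit and construct tests that attain the solution.

### 3.1 Rationalizable Behavior

Fix a message, and let $\mu$ be the posterior about $\theta$ given that message alone. If the agents with signals in $T$ attack, the attack has size $A_T(\theta)=\int_Tf_\sigma(x-\theta)\,dx$. Attacking is then a best response for the signals in
$$
B(T)=\Big\{x:\int u(\theta,A_T(\theta))f_\sigma(x-\theta)\,\mu(d\theta)\le0\Big\}.
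$$
We call this integral the payoff of type $x$ against $T$.

**Definition 1.** Let $S_0=\mathbb R$ and $S_{n+1}=B(S_n)$. The *attack set* after the message is $S=\bigcap_nS_n$.

The operator $B$ is monotone, so the sets $S_n$ decrease. Right-continuity of $u$ gives $S=B(S)$, and every $T$ with $T\subseteq B(T)$ lies in $S$. Thus $S$ describes both the largest rationalizable attack and the designer's worst equilibrium. She evaluates policies on the assumption that it is played.

Let $\rho(\theta)$ be the resulting probability of success in state $\theta$. The designer's payoff is $\int w\rho p\,d\theta$, and $V(\sigma)$ is its supremum over all policies. Our benchmark is the global-games selection,
$$V_*=\int_{\theta^*}^\infty wp\,d\theta .$$

For a given policy, define
$$
U(y)=\int u\Big(\theta,F\Big(\frac{y-\theta}{\sigma}\Big)\Big)f_\sigma(y-\theta)\rho(\theta)p(\theta)\,d\theta .
$$
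Up to normalization, this is the payoff of type $y$ when all lower types attack and his beliefs are weighted by $\rho$.

**Lemma 1.** *Every policy satisfies the following for every $y\in\mathbb R$:*

*(i) $\int_{-\infty}^yU(x)\,dx\ge0$;*

*(ii) if $f$ is log-concave, then $U(y)\ge0$.*

Log-concavity allows $f$ to vanish outside an interval. It covers Gaussian, logistic, Laplace and uniform noise.

### 3.2 Main Results

Define
$$
\kappa=-\mathbb E\big[u(\theta^*,F(\varepsilon))\,\varepsilon\big],\qquad 
s=\sqrt{\frac{\kappa\sigma}{\Lambda}},\qquad K=w(\theta^*)p(\theta^*).
$$
The variable $u(\theta^*,F(\varepsilon))$ has mean zero, is nonincreasing in $\varepsilon$, and is not constant. Hence $\kappa>0$. The *half-Gaussian profile* is
$$
r^*(z)=\begin{cases}e^{-z^2/2}&\text{if }z<0,\\ 1&\text{if }z\ge0.\end{cases}
$$

Take a sequence $\sigma\to0$ and one policy for each $\sigma$, with success probability $\rho_\sigma$. Its *limit profile* is the weak\* limit in $L^\infty(\mathbb R)$ of the functions $z\mapsto\rho_\sigma(\theta^*+sz)$. Every sequence has a subsequence along which this limit exists.

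**Lemma 2.** *If a sequence of policies has limit profile $r$, then:*

*(a) $\int_{-\infty}^0|z|\,r(z)\,dz\le1$;*

*(b) if $f$ is log-concave, then $r\le r^*$ almost everywhere;*

*(c) $\displaystyle\limsup\frac{\int w\rho_\sigma p-V_*}{s}\le K\int\big(r(z)-\mathbf 1\{z>0\}\big)\,dz$.*

The next lemma shows that $r^*$ can be approached. It does not require log-concavity.

**Lemma 3.** *Fix $\delta,R>0$. Consider the test that passes state $\theta^*+sz$ with probability $r^*(z-\delta)\mathbf 1\{z>-R\}$. For all sufficiently small $\sigma$, investment succeeds almost surely after a pass. Hence the designer obtains at least*
$$
V_*+Ks\Big(\int_0^{R+\delta}e^{-z^2/2}\,dz-\delta+o(1)\Big).
$$
*The same payoff bound can be achieved by deterministic tests.*

We can now state the main result.

**Proposition 1.** *Let $f$ be log-concave. As $\sigma\to0$,*
$$
V(\sigma)=V_*+w(\theta^*)p(\theta^*)\sqrt{\frac{\pi\kappa\sigma}{2\Lambda}}+o(\sqrt\sigma).
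$$
*The tests of Lemma 3 attain this value up to $o(\sqrt\sigma)$ when $\delta\to0$ and $R\to\infty$ sufficiently slowly. Every sequence of policies that attains it up to $o(\sqrt\sigma)$ has limit profile $r^*$.*

In words, the optimal outcome is asymptotically unique. The prior, the payoffs and the noise do not affect its shape. Payoffs and noise determine only its location $\theta^*$ and its width $s$. Because the bound $r\le r^*$ is pointwise, designers with different values $w$ agree on the test.

Simple policies do much worse. An *$N$-interval policy* partitions the line into $N$ intervals and sends a deterministic message that is constant on each. No disclosure has $N=1$, and a cutoff test has $N=2$.

**Proposition 2.** *Let $f$ be log-concave. There is a constant $C$ such that, for all small $\sigma$ and all $N$, every $N$-interval policy yields at most $V_*+CN\sigma\log(1/\sigma)$.*

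A deterministic test can therefore imitate the optimal random test only by alternating between pass and fail an unbounded number of times.

### 3.3 Why a Half-Gaussian?

The following calculation gives the intuition for the proofs. An agent at the threshold $y$ regards the size of the attack as roughly uniform, so his payoff without disclosure is about $L(y)\approx\Lambda(y-\theta^*)$. If $\rho$ is increasing, he puts extra weight on higher states, in which fewer agents attack. To first order,
$$
\frac{U(y)}{p(y)}\approx
\underbrace{\Lambda(y-\theta^*)\rho(y)}_{\text{fear of an attack}}
+\underbrace{\kappa\sigma\rho'(y)}_{\text{good news in a pass}} .
$$
The designer must keep this expression nonnegative at every $y$. The largest solution bounded by one holds with equality below $\theta^*$, and it is the half-Gaussian of width $s$.

In the regime change game, $\kappa=c\,\mathbb E\varepsilon-\int_0^cF^{-1}(a)\,da$. This equals $\phi(\Phi^{-1}(c))$ for standard Gaussian noise and $c(1-c)$ for uniform noise on $[-1,1]$. It increases under mean-preserving spreads of the noise. Better-informed agents thus leave the designer less room.

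## 4 Extension: Noise Is Not Log-concave

Without log-concavity, the attack set need not be a half-line, and we cannot appeal to Lemma 1(ii). Part (i) still determines the order of the gain and nearly determines its constant.

**Proposition 3.** *Under (A1)–(A4) alone,*
$$
\sqrt{\frac\pi2}\le\liminf_{\sigma\to0}\frac{V(\sigma)-V_*}{Ks}
\le\limsup_{\sigma\to0}\frac{V(\sigma)-V_*}{Ks}\le\sqrt2 .
$$

The half-Gaussian tests therefore secure asymptotically at least the fraction $\sqrt\pi/2\approx0.886$ of the best possible gain. Moreover, no public policy improves on the global-games selection by more than $O(\sqrt\sigma)$.

## 5 What If the Noise Is Not Small?

Consider the regime change game with $\varepsilon$ uniform on $[-1,1]$, and fix any $\sigma>0$. Let $P(t)=\int_0^tp$. Let $\mathcal C$ be the set of functions $M$ that vanish on $(-\infty,0]$ and satisfy
$$0\le M(t')-M(t)\le P(t')-P(t)\qquad\text{for } t\le t'.$$
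For $\tau\in[0,1]$, put
$$
\tau^+=\tau+2\sigma\tau,\qquad \tau^-=\tau-2\sigma(1-\tau),\qquad 
QM(\tau)=(1-c)M(\tau^+)+cM(\tau^-).
$$
Define $\mathcal TM(t)=0$ for $t<0$, and
$$
\mathcal TM(t)=\min_{0\le\tau\le\min\{t,1\}}\big\{QM(\tau)+P(t)-P(\tau)\big\}\qquad\text{for }t\ge0 .
$$

**Proposition 4.** *The operator $\mathcal T$ has a unique fixed point $M^*$ in $\mathcal C$. It is the decreasing limit of the iterates of $\mathcal T$ starting from $\max\{P,0\}$. For every nonincreasing $w$,*
$$V(\sigma)=\int w\,dM^* .$$
*This value is approached by the tests with pass probability $g\,(M^*)'/p$, where $g:\mathbb R\to(0,1)$ is strictly increasing and tends pointwise to one.*

The factor $g$ only breaks ties, which Definition 1 resolves against the designer. The case of constant $w$ and a uniform prior is the setting of Inostroza and Pavan's Example 2.

**Example.** Let $c=1/2$ and $b:=2\sigma=\sqrt2-1$. Let the prior be uniform on an interval containing $[0,\sqrt2]$, and rescale it so that $p=1$ there. Put $M(t)=t^2/(2b)$ on $[0,b]$ and $M'=p$ above $b$. Direct substitution gives
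$$
QM(t)-M(t)=\begin{cases}0&\text{on }[0,b],\\ (t-b)^2/(2b)&\text{on }[b,2-\sqrt2],\\ b(t-1/2)&\text{on }[2-\sqrt2,1].\end{cases}
$$
Hence $M=\mathcal TM$, with the minimum attained at $\tau=\min\{t,b\}$. The optimal pass probability is the ramp $\min\{\theta/b,1\}$ on $\theta>0$. It loses a mass $\sigma\approx0.207$ of positive states.

By comparison, a policy that succeeds exactly above a cutoff loses at least $1/2-\sigma\approx0.293$. A lower cutoff would violate constraint (A.7) in the appendix just below $\tau=1/2$.

## 6 Conclusion

We have solved the problem of public disclosure under adversarial selection in the small-noise limit for all log-concave noise. The gain is of order $\sqrt\sigma$, the optimal outcome is half-Gaussian, and cutoff tests capture a vanishing share of the gain. For regime change with uniform noise, we have also solved the problem at every noise level.

Two questions remain. At a fixed noise level, we have no exact solution for other distributions, including the Gaussian. Without log-concavity, we do not know whether a designer can beat the constant $\sqrt{\pi/2}$.

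## Appendix A: Proofs

Write $\|\cdot\|$ for the supremum norm, and set $u(\theta,a)=u(\theta,1)$ for $a>1$. Let $h=\sigma/s=\Lambda s/\kappa$. We use three facts repeatedly.

First, (A4) gives $\Pr(|\varepsilon|>t)=o(1/t)$ as $t\to\infty$.

Second, monotonicity gives $\int_0^1|u(\theta,a)-u(\theta^*,a)|\,da=|L(\theta)|$. Since $u$ is bounded and $\varepsilon$ is integrable,
$$
\mathbb E\big[u(\theta,F(\varepsilon))\varepsilon\big]\to-\kappa\quad\text{as }\theta\to\theta^*. \tag{A.1}
$$

Third, fix $\eta>0$ such that $p$ is Lipschitz and at least $p_0>0$ on $[\theta^*-2\eta,\bar\theta+5\eta]$. Since $p$ is bounded,
$$
\mathbb E|p(x-\sigma\varepsilon)-p(x)|=O(\sigma)\quad\text{uniformly for }x\in[\theta^*-\eta,\bar\theta+4\eta]. \tag{A.2}
$$

### Proof of Lemma 1

Fix a message, with posterior $\mu$ and attack set $S$. Let $Z=\{\theta:u(\theta,A_S(\theta))>0\}$ be the set of successful states. All these objects are jointly measurable in the message, by Fubini's theorem. Averaging the restriction of $\mu$ to $Z$ over messages gives the measure $\rho p\,d\theta$. It therefore suffices to prove both inequalities with this restriction in place of $\rho p\,d\theta$.

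*Part (i).* Let $a_n(\theta)=A_{S_n\cap(-\infty,y]}(\theta)$, which decreases to a limit $a_\infty(\theta)\le A_S(\theta)$. Types in $S_n\setminus S_{n+1}$ have a positive payoff against $S_n$. Integrate this payoff over those types below $y$, and sum over $n$:
$$
\int\sum_{n\ge0}u(\theta,A_{S_n}(\theta))\big(a_n(\theta)-a_{n+1}(\theta)\big)\,\mu(d\theta)\ge0 .
$$

If $\theta\notin Z$, each term is nonpositive, because $A_{S_n}\ge A_S$. If $\theta\in Z$, then $A_{S_n}\ge a_n$ shows that the sum is at most $\int_{a_\infty}^{a_0}u(\theta,a)\,da$. This is at most $\int_0^{a_0}u(\theta,a)\,da$, since $u(\theta,a)>0$ for $a\le a_\infty$. Hence
$$
\int_Z\int_0^{F((y-\theta)/\sigma)}u(\theta,a)\,da\,\mu(d\theta)\ge0. \tag{A.3}
$$
The substitution $a=F((x-\theta)/\sigma)$ gives (i).

*Part (ii).* For $g\ge0$, write $\widehat g(x)=\int g(\theta)f_\sigma(x-\theta)\,\mu(d\theta)$. Log-concavity gives
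$$f_\sigma(x-\theta')f_\sigma(y-\theta)\le f_\sigma(x-\theta)f_\sigma(y-\theta')\qquad\text{for }x\le y,\ \theta\le\theta'.$$
Thus, if every state where $g_1>0$ lies below every state where $g_2>0$, then
$$
\widehat g_2(x)\,\widehat g_1(y)\le\widehat g_1(x)\,\widehat g_2(y)\qquad\text{for }x\le y. \tag{A.4}
$$

The function $v(\theta)=u(\theta,F((y-\theta)/\sigma))$ is nondecreasing. Let $g_1$ and $g_2$ be the negative and positive parts of $v\mathbf 1_Z$. Suppose, for a contradiction, that $\widehat g_2(y)<\widehat g_1(y)$. By (A.4), $\widehat g_2(x)\le\widehat g_1(x)$ for all $x\le y$.

Let $T=S\cup(-\infty,y]$. Against $T$, the payoff from investing is at most $v$ on $Z$ and at most zero off $Z$. So every $x\le y$ belongs to $B(T)$. Also $S=B(S)\subseteq B(T)$. Hence $T\subseteq B(T)$, which implies $T\subseteq S$. But then $v(\theta)\ge u(\theta,A_S(\theta))>0$ on $Z$, so $g_1=0$. This is a contradiction. ∎

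### Proof of Lemma 2

Write $r_\sigma(z)=\rho_\sigma(\theta^*+sz)$.

*Step 1: The limiting constraint.* Let $\ell\ge0$ be a $C^1$ function that vanishes near $+\infty$ and whose derivative has compact support. Assume either that $\ell$ is nonincreasing or that $f$ is log-concave. We claim that
$$
\int r(z)\big(z\ell(z)-\ell'(z)\big)\,dz\ge0. \tag{A.5}
$$

Put $\lambda(y)=\ell((y-\theta^*)/s)$. If $f$ is log-concave, Lemma 1(ii) gives $\int\lambda U\ge0$. If $\ell$ is nonincreasing, Lemma 1(i) gives the same inequality, because
$$\int\lambda U=\int(-\lambda'(y))\int_{-\infty}^yU(x)\,dx\,dy.$$
By Fubini's theorem,
$$\int\lambda U=\int\rho_\sigma(\theta)p(\theta)\,\mathbb E\big[u(\theta,F(\varepsilon))\lambda(\theta+\sigma\varepsilon)\big]\,d\theta.$$
Substitute $\theta=\theta^*+sz$ and divide by $s^2$ to obtain
$$
0\le\int r_\sigma(z)\,p(\theta^*+sz)\left\{\ell(z)\frac{L(\theta^*+sz)}{s}+\frac\Lambda\kappa\,\mathbb E\Big[u(\theta^*+sz,F(\varepsilon))\frac{\ell(z+h\varepsilon)-\ell(z)}{h}\Big]\right\}dz .
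$$

For each $\varepsilon$, the difference quotient converges to $\varepsilon\ell'$ in $L^1(dz)$, and its $L^1$ norm is at most $|\varepsilon|\int|\ell'|$. Dominated convergence and (A.1) show that the second term in braces converges to $-\Lambda\ell'$ in $L^1(dz)$.

Fix $R>0$. The first term is nonpositive for $z<-R$, so we may discard it there. On $[-R,\infty)$ it has bounded support and converges uniformly to $\Lambda z\ell(z)$. Finally, $p(\theta^*+sz)\to p(\theta^*)$ boundedly. Weak\* convergence of $r_\sigma$ now gives
$$\int_{-R}^\infty rz\ell\,dz-\int r\ell'\,dz\ge0.$$
Letting $R\to\infty$ proves (A.5).

*Step 2: Parts (a) and (b).* Take $\ell$ nonincreasing, equal to one on $(-\infty,0]$ and zero on $[\delta,\infty)$. Then (A.5) gives $\int_{-\infty}^0|z|r\le1+\delta^2/2$. Letting $\delta\to0$ proves (a).

If $f$ is log-concave, take $\ell=e^{z^2/2}\psi$, where $\psi\ge0$ is smooth and compactly supported. Then (A.5) reads $\int re^{z^2/2}\psi'\le0$. Hence $re^{z^2/2}$ agrees almost everywhere with a nondecreasing function. Since $r\le1$, this function is at most one on $(-\infty,0)$. This proves (b).

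*Step 3: Part (c).* Average (A.3) over messages at $y=\theta^*$. For $\theta<\theta^*$, use $\int_0^au(\theta,\cdot)\le L(\theta)+\|u\|(1-a)$. For $\theta>\theta^*$, use $\int_0^au(\theta,\cdot)\le\|u\|a$. Since $L<0$ below $\theta^*$, we obtain
$$
\int_{-\infty}^{\theta^*}|L(\theta)|\rho_\sigma(\theta)p(\theta)\,d\theta\le C_0\sigma,\qquad C_0=\|u\|\,\|p\|\,\mathbb E|\varepsilon|. \tag{A.6}
$$
Thus states below $\theta^*-Rs$ contribute at most $\|w\|C_0\sigma/|L(\theta^*-Rs)|$ to the payoff. States above $\theta^*+Rs$ contribute no more than they do to $V_*$. Therefore
$$
\limsup\frac{\int w\rho_\sigma p-V_*}{s}\le\frac{\|w\|C_0}{\kappa R}+K\int_{-R}^R\big(r(z)-\mathbf 1\{z>0\}\big)\,dz .
$$
By (a), $r$ is integrable on $(-\infty,0)$. Letting $R\to\infty$ proves (c). ∎

### Proof of Lemma 3

Let $r_\delta(z)=r^*(z-\delta)$ and $\theta_0=\theta^*-Rs$. Let $q$ be the pass probability and $S$ the attack set after a pass. Up to a positive factor, the payoff of type $x$ against $S$ is
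$$
\Pi(x)=\mathbb E\big[u(\theta_\varepsilon,A_S(\theta_\varepsilon))\,q(\theta_\varepsilon)p(\theta_\varepsilon)\big],\qquad\theta_\varepsilon=x-\sigma\varepsilon .
$$
If $\Pi(x)>0$, then $x\notin S$. All error terms below are uniform in $x$ and in the threshold $Y$ defined in Step 1.

*Step 1: A bound on the attack.* For $x\in[\bar\theta+\eta,\bar\theta+3\eta]$ and small $\sigma$,
$$
\Pi(x)\ge u(\bar\theta,1)\,p_0\Pr(|\sigma\varepsilon|\le\eta)-\|u\|\,\|p\|\Pr(|\sigma\varepsilon|>\eta)>0 .
$$
Let $Y$ be the smallest $y\ge\theta_0-s$ such that $S\cap(y,\bar\theta+3\eta]$ is empty. Then $Y\le\bar\theta+\eta$.

Since $\Pr(\sigma\varepsilon>\eta)\le\sigma$ for small $\sigma$, every $\theta\le\bar\theta+2\eta$ satisfies $A_S(\theta)\le F((Y-\theta)/\sigma)+\sigma$. For these states,
$$
u(\theta,A_S(\theta))\ge v(\theta):=u\Big(\theta,F\Big(\frac{Y-\theta}{\sigma}\Big)+\sigma\Big).
$$
The function $v$ is nondecreasing. Investment always succeeds above $\bar\theta$, and only states above $\theta_0$ are passed. So it suffices to show that $v(\theta_0)>0$. Suppose instead that $v(\theta_0)\le0$.

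*Step 2: The threshold $Y$ exceeds $\theta_0-s$.* By (A2) and monotonicity, $u(\theta^*,\cdot)$ is bounded below by a positive constant on some interval $[0,2a_0]$. Since $u(\theta,\cdot)\to u(\theta^*,\cdot)$ in $L^1$, it follows that $u(\theta,a_0)>0$ for all $\theta$ near $\theta^*$. If $Y=\theta_0-s$, then $v(\theta_0)=u(\theta_0,F(-s/\sigma)+\sigma)$, which is positive for small $\sigma$. Hence $Y>\theta_0-s$.

*Step 3: Types just below $Y$ also invest.* Take $x\in[Y-\sigma^2,\bar\theta+\eta]$ and put $z=(x-\theta^*)/s$, so that $z\ge-R-2$. Then
$$
\Pi(x)\ge\mathbb E\big[v(\theta_\varepsilon)q(\theta_\varepsilon)p(\theta_\varepsilon)\big]-o(s)
\ge\mathbb E\big[v(\theta_\varepsilon)\,r_\delta(z-h\varepsilon)\,p(\theta_\varepsilon)\big]-o(s).
$$
The first inequality holds because $\Pr(\theta_\varepsilon>\bar\theta+2\eta)=o(\sigma)$. The second adds the states below $\theta_0$, where $v\le0$.

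Let $C=\|f\|+1$. Then
$$F\Big(\frac{Y-\theta_\varepsilon}{\sigma}\Big)+\sigma\le F(\varepsilon+\sigma)+\sigma\le F(\varepsilon)+C\sigma.$$
Also $\theta_\varepsilon\ge x-\delta s/2$ outside an event of probability $o(h)=o(s)$. Since $F(\varepsilon)$ is uniform and $u$ is monotone in $a$, every $\theta$ satisfies
$$\mathbb E\big|u(\theta,F(\varepsilon)+C\sigma)-u(\theta,F(\varepsilon))\big|\le2\|u\|C\sigma.$$
These bounds and (A.2) give
$$
\Pi(x)\ge p(x)\,I(x)-o(s),\qquad I(x)=\mathbb E\big[u(x-\delta s/2,F(\varepsilon))\,r_\delta(z-h\varepsilon)\big].
$$

*Case (i): $z\ge2\delta$.* Here $r_\delta(z-h\varepsilon)=1$ outside an event of probability $o(s)$. Thus
$$I(x)\ge L(\theta^*+\delta s)-o(s)=\Lambda\delta s-o(s).$$

*Case (ii): $-R-2\le z\le2\delta$.* The derivative $r_\delta'$ is bounded and uniformly continuous. Hence
$$\mathbb E\big|r_\delta(z-h\varepsilon)-r_\delta(z)+h\varepsilon r_\delta'(z)\big|=o(h).$$
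Using (A.1) and $h\kappa=\Lambda s$, we get
$$
I(x)=\Lambda s\big[(z-\delta/2)r_\delta(z)+r_\delta'(z)\big]+o(s).
$$
The sum $zr_\delta+r_\delta'$ equals $\delta r_\delta$ for $z\le\delta$ and equals $z$ for $z\ge\delta$. Thus
$$I(x)\ge\tfrac12\Lambda\delta\, r_\delta(-R-2)\,s-o(s).$$

In both cases, $\Pi(x)$ is at least a positive constant times $s$ when $\sigma$ is small. So $S$ does not meet $[Y-\sigma^2,\bar\theta+3\eta]$. By Step 2, this contradicts the minimality of $Y$. Investment therefore succeeds after a pass.

*Step 4: The payoff.* We have $\rho\ge q$, and $q$ differs from $\mathbf 1\{\theta>\theta^*\}$ only on $J=[\theta_0,\theta^*+\delta s]$. Continuity of $wp$ at $\theta^*$ gives the stated bound.

For deterministic tests, fix a small $\sigma$. Replace $q$ on $J$ by indicators of finite unions of intervals that converge to $q$ in the weak\* sense. Steps 1 and 2, and the first inequality of Step 3, are unaffected. As $x$ and $Y$ range over a bounded set, the functions $v(\theta)f_\sigma(x-\theta)p(\theta)$ form a relatively compact subset of $L^1(J)$. This is because the functions $v$ are monotone and uniformly bounded, and translation is continuous in $L^1$. Hence $\mathbb E[v(\theta_\varepsilon)q(\theta_\varepsilon)p(\theta_\varepsilon)]$ changes by an amount that tends to zero uniformly. The positive margin in Step 3 survives, and $\int wqp$ converges to its original value. ∎

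### Proof of Proposition 1

Let $\delta\to0$ and $R\to\infty$ in Lemma 3. This gives $\liminf(V(\sigma)-V_*)/s\ge K\sqrt{\pi/2}$, and a diagonal argument supplies the slowly varying parameters.

Conversely, take any sequence of policies and pass to a subsequence with a limit profile $r$. By Lemma 2(b) and (c), its normalized gain is asymptotically at most
$$
K\int\big(r-\mathbf 1\{z>0\}\big)\le K\int_{-\infty}^0e^{-z^2/2}\,dz=K\sqrt{\pi/2}.
$$
Applying this to policies within $o(s)$ of $V(\sigma)$ proves the formula. Since $r\le r^*$, equality requires $r=r^*$ almost everywhere. Thus every subsequential limit of an asymptotically optimal sequence is $r^*$. ∎

### Proof of Proposition 2

*Step 1: The successful states form at most $N$ intervals.* Fix a message with posterior $\mu$. Call type $x$ *possible* if $\int f_\sigma(x-\theta)\,\mu(d\theta)>0$. The other types contribute nothing to the attack at $\mu$-almost every state.

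Suppose that $S_n$ agrees, among possible types, with a lower half-line, which may be empty or all of $\mathbb R$. Then $u(\theta,A_{S_n}(\theta))$ agrees $\mu$-almost everywhere with a nondecreasing function $v$. Let $y\in S_{n+1}$ be possible, and let $x<y$. Write $v^+$ and $v^-$ for the positive and negative parts of $v$.

If $\widehat{v^-}(y)>0$, then (A.4) with $g_1=v^-$ and $g_2=v^+$ gives $x\in S_{n+1}$. Otherwise $\widehat{v^+}(y)=0$, and (A.4) with $g_1=\mathbf 1\{v\le0\}$ gives $\widehat{v^+}(x)=0$. Again $x\in S_{n+1}$.

By induction, $S$ agrees with a lower half-line among possible types. So success after each message occurs on an upper set of states. Hence $\rho$ is almost everywhere the indicator of a union of at most $N$ intervals.

*Step 2: Each interval is short below $\theta^*$.* Log-concave densities have exponentially decaying tails. Choose $H=O(\log(1/\sigma))$ with $\Pr(|\varepsilon|>H)\le\sigma$. Suppose that $\rho=1$ almost everywhere on
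$$[y-\sigma H,y+\sigma H]\subseteq[\theta^*-\eta,\theta^*-C_2\sigma].$$
Monotonicity and (A.2) give
$$
U(y)\le p(y)L(y+\sigma H)+C_1\sigma\le p_0L(\theta^*-C_2\sigma)+C_1\sigma,
$$
where $C_1$ does not depend on $C_2$. For $C_2>C_1/(p_0\Lambda)$ and small $\sigma$, this is negative, contrary to Lemma 1(ii).

Each of the $N$ intervals therefore meets $[\theta^*-\eta,\theta^*-C_2\sigma]$ in length at most $2\sigma H$. States in $[\theta^*-C_2\sigma,\theta^*]$ contribute $O(\sigma)$ to the payoff. By (A.6), so do the states below $\theta^*-\eta$. Adding these contributions proves the result. ∎

### Proof of Proposition 3

The lower bound follows from Lemma 3. For the upper bound, let $r$ be any limit profile. Since $0\le r\le1$, Lemma 2(a) gives
$$
\int_{-\infty}^0r\,dz\le\int_{-\infty}^0\frac{|z|}{\sqrt2}\,r\,dz+\int_{-\sqrt2}^0\Big(1-\frac{|z|}{\sqrt2}\Big)dz\le\sqrt2 .
$$
Lemma 2(c) completes the proof. ∎

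### Proof of Proposition 4

*Step 1: Existence.* Let $M\in\mathcal C$. Then $QM$ is nondecreasing, $QM(0)=0$, and the increments of $\mathcal TM$ are at most those of $P$.

The function $\mathcal TM$ is also nondecreasing. To see this, take $0\le t<t'$, and let $\tau$ attain the minimum at $t'$. If $\tau\le t$, then $\tau$ is admissible at $t$, so $\mathcal TM(t')\ge\mathcal TM(t)$. If $\tau>t$, then $\mathcal TM(t')\ge QM(\tau)\ge QM(t)\ge\mathcal TM(t)$.

Thus $\mathcal T$ maps $\mathcal C$ into itself, and it preserves the pointwise order. The function $\max\{P,0\}$ is the greatest element of $\mathcal C$, so its iterates decrease. They are uniformly Lipschitz, and hence converge locally uniformly to a fixed point $M^*$. This fixed point dominates every $M\in\mathcal C$ with $M\le\mathcal TM$.

Every fixed point $M$ has $M'=p$ almost everywhere above $1$. Taking $\tau=t$ shows that it also satisfies
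$$
M(\tau)\le QM(\tau)\qquad\text{for all }\tau\in[0,1]. \tag{A.7}
$$

*Step 2: Uniqueness.* Let $M$ be a fixed point and $D=M^*-M\ge0$. The function $D$ vanishes on $(-\infty,0]$ and is constant on $[1,\infty)$. Suppose its maximum is positive. Let $t\in(0,1]$ be its smallest maximizer, and let $\tau\le t$ attain the minimum in $\mathcal TM(t)$. Then
$$D(t)\le(1-c)D(\tau^+)+cD(\tau^-).$$
So $\tau^-$ is also a maximizer. Since $\tau^-\le\tau\le t$, this forces $\tau=t=1$. But then $M(1)=QM(1)$, which means $M(1+2\sigma)=M(1)$. This is impossible, because $p$ is positive just above $1$.

*Step 3: No policy does better.* Given a policy, let $M(t)=\int_{-\infty}^t\rho p$. Investment always fails at $\theta\le0$, so $M\in\mathcal C$.

For $\tau\in[0,1]$, put $y=\tau+\sigma(2\tau-1)$. If the types below $y$ attack, investment succeeds exactly when $\theta>\tau$. Type $y$ considers possible only states in $[\tau^-,\tau^+]$. Thus
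$$2\sigma U(y)=QM(\tau)-M(\tau),$$
and Lemma 1(ii) gives (A.7). Since also $M(t)\le M(\tau)+P(t)-P(\tau)$ for $\tau\le t$, we get $M\le\mathcal TM$. Hence $M\le M^*$.

A bounded, nonnegative, nonincreasing $w$ is a mixture of indicators of lower half-lines. Therefore $\int w\,dM\le\int w\,dM^*$.

*Step 4: The bound is approached.* Under the stated test, the posterior after a pass is proportional to $\mu=g\,dM^*$. Suppose that failure has positive $\mu$-measure. Let $t\in(0,1]$ be the essential supremum of the failing states, and put $y=t+\sigma(2t-1)$. With $W_x=[x-\sigma,x+\sigma]$, the payoff of type $x$ is, up to a positive factor, at least
$$
\Gamma(x)=(1-c)\,\mu\big(W_x\cap(t,\infty)\big)-c\,\mu\big(W_x\cap(-\infty,t]\big).
$$

We claim that $\Gamma(y)>0$. If $t<1$, then $t^-<t$, and the definition of $t$ gives $M^*(t)>M^*(t^-)$. By (A.7),
$$(1-c)\big(M^*(t^+)-M^*(t)\big)\ge c\big(M^*(t)-M^*(t^-)\big)>0.$$
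The claim follows because $g$ is strictly increasing. If $t=1$, then $\Gamma(y)=(1-c)\mu((1,1+2\sigma])>0$.

The function $\Gamma$ is continuous, and it is nondecreasing on $[y,t+\sigma]$. Possible types above $t+\sigma$ are sure of success. Hence, for some $\zeta>0$, all possible types above $y-\zeta$ invest. At $\mu$-almost every $\theta$, the attack is then at most $F((y-\zeta-\theta)/\sigma)$. This is less than $\theta$ for all $\theta$ near $t$, which contradicts the definition of $t$.

Thus investment succeeds almost surely after a pass, and the designer obtains at least $\int wg\,dM^*$. Letting $g$ tend to one completes the proof. ∎
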